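\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the characterization of equilibria\\ in networks with steep sigmoidal nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Duncan, Gedeon, Kokubu, Mischaikow, and Oka, which identifies the equilibria of a network model with steep sigmoidal nonlinearities from the combinatorics of the limiting switching system. Near a loop characteristic cell, each sigmoid that is steep there can be isolated in its own equation and inverted. The equilibria are then the fixed points of an explicit map that is $C^1$-close to a constant, so existence and uniqueness follow together from the contraction mapping principle.
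\end{abstract}

\section{Introduction}

Models of gene regulation are built from incomplete information. Experiments may reveal which genes activate or repress which others, but they seldom determine the functions that describe these interactions. It is therefore useful to know which features of the dynamics depend only on coarse data. When the interactions are steep sigmoids, such data are supplied by the \emph{switching system} \cite{GK}, in which each sigmoid is replaced by a step function. The thresholds of the step functions cut phase space into finitely many cells, and the behavior of the system on these cells is recorded by finitely many signs \cite{CGHMM}.

Equilibria that stay away from the thresholds are well understood; see \cite{VC,CGHMM} and, for logistic functions, \cite{Bel}. The difficulty lies with equilibria that approach thresholds as the sigmoids steepen. Snoussi and Thomas \cite{ST} related these to disjoint unions of loops in the network, and Veflingstad and Plahte \cite{VP} established this relation for Hill functions. Duncan, Gedeon, Kokubu, Mischaikow, and Oka \cite[Theorem 3.13]{DGKMO} gave a necessary and sufficient condition, together with uniqueness, for a general class of sigmoids. Their theorem is used, for example, in the study of Hill models in \cite{KMQ}.

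The proof in \cite{DGKMO} has separate parts for existence and uniqueness. For existence, the implicit function theorem represents the nullclines as graphs over a box that depends on the steepness, and Brouwer's theorem provides a common point. For uniqueness, the system is decomposed locally into cyclic feedback systems, the Jacobian determinant is expanded asymptotically, and the inverse function theorem is invoked. We replace all of these steps by one application of the contraction mapping principle, to an explicit map on a fixed cube. The formula that defines the map also gives the necessity of the sign conditions. Uniqueness is obtained directly on the whole cube, whereas a nonzero Jacobian determinant by itself only shows that equilibria are isolated.

Two of the ingredients come from earlier work. The first is that the inverse of a steep sigmoid is nearly constant. This underlies the method of Plahte, Mestl, and Omholt \cite{PMO}, Plahte and Kj\o glum \cite{PK}, and Ponosov \cite{Pon}, who take the values of the sigmoids as new unknowns and continue a solution of the limiting equations at which the Jacobian is nonsingular. The second is to solve each equation on a loop for the variable that precedes it on the loop, which is done implicitly in \cite{DGKMO}. Our contribution is the observation that combining the two, in the original variables, produces a map that tends to a constant in $C^1$. No determinant has to be computed, and the number, lengths, and signs of the loops never enter. The short argument that equilibrium cells are loop characteristic is essentially that of \cite{DGKMO}, and we repeat it. Apart from calculus and the contraction mapping principle, no outside result is used.

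\subsection{Organization of the paper}
Section~\ref{sec:network} introduces the two kinds of systems. Section~\ref{sec:equilibria} describes the combinatorial data and states the theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:discussion} comments on the scope of the argument.

\section{Regulatory Networks and Their Models}\label{sec:network}

The definitions in this section and the next are those of \cite{CGHMM,DGKMO}.

\begin{definition}
A \emph{regulatory network} is a directed graph with nodes $V=\{1,\dots,N\}$ and edges $E\subset V\times V$, in which each edge $(j,i)$, from $j$ to $i$, is marked as \emph{activating} or \emph{repressing}. Self edges are permitted.
\end{definition}

A \emph{switching parameter} $Z$ assigns a rate $\gamma_i>0$ to each node, and numbers $0<L_{ij}<U_{ij}$ and a \emph{threshold} $\theta_{ij}>0$ to each edge $(j,i)$. Edges that leave the same node are required to have distinct thresholds. For an activating edge, the \emph{switching function} $\sigma_{ij}$ equals $L_{ij}$ to the left of $\theta_{ij}$ and $U_{ij}$ to the right. For a repressing edge the two values are exchanged. It is undefined at $\theta_{ij}$. Given a partition $\cI_i$ of $\{j \mid (j,i)\in E\}$ for each node $i$, the \emph{switching system} is
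\begin{equation}\label{eq:switch}
\dot x_i=-\gamma_ix_i+\Lambda_i(x),\qquad \Lambda_i(x):=\prod_{I\in\cI_i}\ \sum_{j\in I}\sigma_{ij}(x_j).
\end{equation}

\begin{definition}\label{def:sigmoid}
Functions $\sigma_{ij}(\cdot;\eps_{ij}):\R\to\R$, indexed by $\eps_{ij}>0$, form a family of \emph{sigmoidal perturbations} of $\sigma_{ij}$ if there are constants $C_1,C_2>0$ and neighborhoods $\cU_1(\eps_{ij})$, $\cU_2(\eps_{ij})$ of $\theta_{ij}$, both shrinking to $\{\theta_{ij}\}$ as $\eps_{ij}\to0$, such that
\begin{enumerate}
\item[(S1)] $\sigma_{ij}(\cdot;\eps_{ij})$ is $C^1$ and weakly monotone, in the same direction as $\sigma_{ij}$;
\item[(S2)] its infimum is $L_{ij}$ and its supremum is $U_{ij}$;
\item[(S3)] $|\sigma_{ij}'(\cdot;\eps_{ij})|\le C_1\eps_{ij}$ outside $\cU_1(\eps_{ij})$;
\item[(S4)] $|\sigma_{ij}'(\cdot;\eps_{ij})|\ge C_2/\eps_{ij}$ on $\cU_2(\eps_{ij})$, and the image of $\cU_2(\eps_{ij})$ tends to $(L_{ij},U_{ij})$, that is, it contains any given compact subinterval once $\eps_{ij}$ is small.
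\end{enumerate}
\end{definition}

Fix such a family for every edge, put $\eps=(\eps_{ij})$, and write $\sigma_{ij}(\cdot;\eps)$ for $\sigma_{ij}(\cdot;\eps_{ij})$. Substituting these functions into \eqref{eq:switch} gives $\Lambda_i(x;\eps)$ and the \emph{sigmoidal system} $\cS(Z,\eps)$,
\[
\dot x_i=-\gamma_ix_i+\Lambda_i(x;\eps).
\]
The phrases ``$\eps$ is small'' and ``$\eps\to0$'' refer to $\max\eps_{ij}$. No relation among the components of $\eps$ is assumed. An equilibrium satisfies $x_i=\Lambda_i(x;\eps)/\gamma_i$, so by (S2) all equilibria lie in a compact set $Q\subset(0,\infty)^N$ that does not depend on $\eps$.

\begin{example}\label{ex:toggle}
The \emph{positive toggle plus} of \cite{DGKMO} has two nodes and four activating edges, with
\[
\Lambda_1(x)=\sigma_{11}(x_1)\sigma_{12}(x_2),\qquad \Lambda_2(x)=\sigma_{22}(x_2)\sigma_{21}(x_1).
\]
We will use it for illustration, assuming $\theta_{21}<\theta_{11}$ and $\theta_{12}<\theta_{22}$.
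\end{example}

\section{Equilibria and Equilibrium Cells}\label{sec:equilibria}

\subsection{Cells}

Let $\Theta_j$ consist of $0$, $\infty$, and the thresholds of the edges leaving $j$.

\begin{definition}
A \emph{cell} is a product $\tau=\prod_j\pi_j(\tau)$ in which each factor is either a single threshold $\{\theta_{ij}\}$ or an open interval between consecutive elements of $\Theta_j$. In the first case $j$ is a \emph{singular direction} and we put $\rho(j)=i$. In the second it is a \emph{regular direction}. The set of singular directions is $\sd(\tau)$. The cell is \emph{regular} if $\sd(\tau)$ is empty, and \emph{loop characteristic} if $\rho$ permutes $\sd(\tau)$.
\end{definition}

The cells partition $(0,\infty)^N$. For $s\in\sd(\tau)$, the \emph{neighbors} $\tau_s^-$ and $\tau_s^+$ are obtained from $\tau$ by replacing the factor $\{\theta_{\rho(s)s}\}$ with the adjacent interval on its left and on its right, respectively.

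We call the edges $(s,\rho(s))$, $s\in\sd(\tau)$, \emph{steep} at $\tau$, and all other edges \emph{flat}. The switching function of a flat edge is defined and constant on $\tau$, and it keeps this value $\sigma_{ij}(\tau)$ on every neighbor. Hence $\Lambda_i$ is defined on $\tau$, with a constant value $\Lambda_i(\tau)$, exactly when no steep edge ends at $i$.

\begin{definition}
A cell $\tau$ is an \emph{equilibrium cell} if $\cS(Z,\eps)$ has, for all small $\eps$, an equilibrium $x^\eps$ such that $x^\eps\to\tau$ as $\eps\to0$. As in \cite[Section 6.1]{DGKMO}, this means that $x^\eps$ converges to a point of $\tau$.
\end{definition}

One may also admit cells with a factor $\{0\}$ or $\{\infty\}$, as in \cite{DGKMO}. These are not loop characteristic, and they are not equilibrium cells because they miss $Q$, so the theorem below is trivial for them.

\subsection{Labels and Flow Directions}

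\begin{definition}
The parameter $Z$ is \emph{regular} if $\Lambda_i(\kappa)\ne\gamma_i\theta$ whenever $\kappa$ is a regular cell, $i\in V$, and $\theta$ is an endpoint of $\pi_i(\kappa)$.
\end{definition}

Let $Z$ be regular. Then for \emph{every} cell $\kappa$ on which $\Lambda_i$ is defined,
\begin{equation}\label{eq:regular}
\Lambda_i(\kappa)\ne\gamma_i\theta\qquad\text{if $\pi_i(\kappa)=\{\theta\}$ or $\theta$ is an endpoint of $\pi_i(\kappa)$.}
\end{equation}
Indeed, passing repeatedly to a neighbor makes the cell regular, does not change $\Lambda_i$, and leaves $\theta$ an endpoint of the $i$th factor.

\begin{definition}
Let $\tau$ be loop characteristic. The \emph{labels} of a regular direction $r$, with $\pi_r(\tau)=(a_r^-,a_r^+)$, and of a singular direction $s$, with $i=\rho(s)$, are
\[
\cL(\tau,r,\pm):=\sgn\bigl(\Lambda_r(\tau)-\gamma_ra_r^\pm\bigr),\qquad
\cL(\tau,s,\pm):=\sgn\bigl(\Lambda_i(\tau_s^\pm)-\gamma_i\theta_{\rho(i)i}\bigr).
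\]
The \emph{flow direction map} is $\Phi_j(\tau):=\frac12\bigl(\cL(\tau,j,-)+\cL(\tau,j,+)\bigr)$.
\end{definition}

The labels are defined, since at $\tau$ no steep edge ends at $r$ and $(s,i)$ is the only steep edge ending at $i$. By \eqref{eq:regular} they equal $\pm1$. Thus $\Phi_j(\tau)=0$ says that the two labels of $j$ are opposite.

\subsection{The Characterization}

\begin{theorem}\label{thm:main}
Let $Z$ be regular, and fix any families of sigmoidal perturbations.
\begin{enumerate}
\item[(a)] A cell $\tau$ is an equilibrium cell if and only if it is loop characteristic and $\Phi_j(\tau)=0$ for all $j\in V$.
\item[(b)] Each equilibrium cell $\tau$ contains a point $p^\tau$ with a neighborhood $B$, independent of $\eps$, in which $\cS(Z,\eps)$ has exactly one equilibrium $x_\tau^\eps$ for all small $\eps$. Moreover $x_\tau^\eps\to p^\tau$, and any family of equilibria with $x^\eps\to\tau$ agrees with $x_\tau^\eps$ for all small $\eps$.
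\item[(c)] For all small $\eps$, the map $\tau\mapsto x_\tau^\eps$ is a bijection from the equilibrium cells onto the equilibria of $\cS(Z,\eps)$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain \cite[Theorem 3.13]{DGKMO}. Part (c) is the one-to-one correspondence described in the introduction of that paper.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prepare the proof with two lemmas. The first concerns a single edge, whose indices we omit. Convergence in $C^1$ means uniform convergence of a function and its first derivatives as $\eps\to0$.

\begin{lemma}\label{lem:sigmoid}
Let $K$ be a compact interval.
\begin{enumerate}
\item[(i)] If $K\subset(L,U)$, then for small $\eps$ each $y\in K$ has exactly one preimage $\sigma^{-1}(y;\eps)$, and $\sigma^{-1}(\cdot;\eps)$ converges in $C^1(K)$ to the constant $\theta$.
\item[(ii)] If $\theta\notin K$, then $\sigma(\cdot;\eps)$ converges in $C^1(K)$ to the constant $\sigma|_K$.
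\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (S4), for small $\eps$ each $y\in K$ has a preimage in $\cU_2(\eps)$. It is the only one, because $\sigma(\cdot;\eps)$ is monotone and has nonzero derivative there. So the inverse is $C^1$, takes values in the shrinking set $\cU_2(\eps)$, and has derivative at most $\eps/C_2$ in absolute value.

(ii) The derivative tends uniformly to zero by (S3). Given a small $\delta>0$, part (i) shows that the values $L+\delta$ and $U-\delta$ are taken at points tending to $\theta$. Once both points are on the same side of $K$ as $\theta$, (S1) and (S2) give $|\sigma(\cdot;\eps)-\sigma|\le\delta$ on $K$.
\end{proof}

Let $\tau$ be any cell and $p\in\tau$. In what follows, $B$ is a closed cube centered at $p$, so small that it misses the hyperplane $x_j=\theta_{ij}$ of every flat edge. Lemma~\ref{lem:sigmoid}(ii) has the following consequence.
\begin{enumerate}
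\item[(F)] A polynomial in the sigmoids $\sigma_{ij}(x_j;\eps)$ of flat edges converges in $C^1(B)$ to a constant, namely the same polynomial in the numbers $\sigma_{ij}(\tau)$.
\end{enumerate}

The second lemma isolates the steep sigmoids and translates the condition $\Phi_j(\tau)=0$. From now on $r$ denotes a regular direction of $\tau$, $s$ denotes a singular direction, and
\[
J_r:=\pi_r(\tau),\qquad J_s:=(L_{\rho(s)s},U_{\rho(s)s}).
\]

\begin{lemma}\label{lem:solved}
Let $\tau$ be loop characteristic. The equilibrium equations of $\cS(Z,\eps)$ can be written as
\begin{equation}\label{eq:solved}
x_r=g_r(x;\eps),\qquad \sigma_{\rho(s)s}(x_s;\eps)=g_s(x;\eps),
\end{equation}
and there are numbers $y_j$, depending only on $\tau$ and $Z$, with the following properties.
\begin{enumerate}
\item[(i)] In $C^1(B)$, the function $g_r$ converges to the constant $y_r$, and $g_s$ converges to an affine function that equals $y_s$ on $\tau$.
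\item[(ii)] The number $y_j$ is not an endpoint of $J_j$, and $\Phi_j(\tau)=0$ if and only if $y_j\in J_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
No steep edge ends at $r$. Put $g_r:=\Lambda_r(\cdot;\eps)/\gamma_r$ and $y_r:=\Lambda_r(\tau)/\gamma_r$. Then (i) for $r$ follows from (F), and the labels of $r$ are the signs of $y_r-a_r^\pm$.

The only steep edge ending at $i=\rho(s)$ is $(s,i)$, and its sigmoid occurs once in $\Lambda_i$. Therefore
\[
\Lambda_i(x;\eps)=\alpha(x;\eps)\,\sigma_{is}(x_s;\eps)+\beta(x;\eps),
\]
where $\alpha$ and $\beta$ are polynomials in sigmoids of flat edges. Here $\alpha$ is the product of the factors of $\Lambda_i$ that do not contain $\sigma_{is}$, or $1$ if there are none, so $\alpha>0$. By (F), $\alpha$ and $\beta$ converge in $C^1(B)$ to constants $\bar\alpha>0$ and $\bar\beta$. Put
\[
g_s(x;\eps):=\frac{\gamma_ix_i-\beta(x;\eps)}{\alpha(x;\eps)},\qquad
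y_s:=\frac{\gamma_i\theta_{\rho(i)i}-\bar\beta}{\bar\alpha}.
\]
The $i$th equilibrium equation now reads $\sigma_{is}(x_s;\eps)=g_s(x;\eps)$. Since $\rho$ permutes $\sd(\tau)$, each of the $N$ equations appears once in \eqref{eq:solved}. Property (i) for $s$ holds because $x_i=\theta_{\rho(i)i}$ on $\tau$. Finally,
\[
\Lambda_i(\tau_s^\pm)-\gamma_i\theta_{\rho(i)i}=\bar\alpha\,\bigl(\sigma_{is}(\tau_s^\pm)-y_s\bigr),
\]
so the labels of $s$ are the signs of $L_{is}-y_s$ and $U_{is}-y_s$, in some order.

In both cases the two labels record on which side of $y_j$ the two endpoints of $J_j$ lie. The labels are nonzero, and (ii) follows.
\end{proof}

For a loop characteristic cell $\tau$, define $p^\tau$ by $p^\tau_r:=y_r$ and $p_s^\tau:=\theta_{\rho(s)s}$.

\subsection{Proof of the theorem}

\emph{Step 1: necessity.} Suppose that $\eps_n\to0$ and that equilibria $x^n$ of $\cS(Z,\eps_n)$ converge to a point $p$ of a cell $\tau$. We show that $\tau$ is loop characteristic, that $\Phi(\tau)=0$, and that $p=p^\tau$.

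If no steep edge ended at some $s\in\sd(\tau)$, then (F) would let us pass to the limit in $\gamma_sx^n_s=\Lambda_s(x^n;\eps_n)$. This would give $\gamma_s\theta_{\rho(s)s}=\Lambda_s(\tau)$, contrary to \eqref{eq:regular}. Hence $\sd(\tau)\subset\rho(\sd(\tau))$, and by counting, $\rho$ permutes $\sd(\tau)$.

Now pass to the limit in \eqref{eq:solved}, using Lemma~\ref{lem:solved}(i). The first equation gives $y_r=p_r\in J_r$, so $p=p^\tau$. The second, together with (S2), puts $y_s$ in the closure of $J_s$. Lemma~\ref{lem:solved}(ii) yields $\Phi(\tau)=0$.

\medskip
\emph{Step 2: existence and uniqueness.} Let $\tau$ be loop characteristic with $\Phi(\tau)=0$. Then $y_j\in J_j$ for all $j$, and in particular $p:=p^\tau$ lies in $\tau$. Choose compact intervals $K_s\subset J_s$ with $y_s$ in their interiors. By Lemma~\ref{lem:solved}(i) we can fix the cube $B$ about $p$ so small that $g_s(B;\eps)\subset K_s$ for all $s$ and all small $\eps$. By Lemma~\ref{lem:sigmoid}(i), the equations \eqref{eq:solved} on $B$ are then equivalent to $x=T(x;\eps)$, where
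\[
T_r(x;\eps):=g_r(x;\eps),\qquad T_s(x;\eps):=\sigma_{\rho(s)s}^{-1}\bigl(g_s(x;\eps);\eps\bigr).
\]

The map $T(\cdot;\eps)$ converges in $C^1(B)$ to the constant $p$. For $T_r$ this is Lemma~\ref{lem:solved}(i). For $T_s$ it follows from Lemma~\ref{lem:sigmoid}(i) and the chain rule, since the derivative of $g_s$ stays bounded on $B$. So for small $\eps$, the map $T(\cdot;\eps)$ sends $B$ into itself with Lipschitz constant at most $\frac12$. By the contraction mapping principle it has exactly one fixed point $x_\tau^\eps$ in $B$, and $x^\eps_\tau=T(x_\tau^\eps;\eps)\to p$. Together with Step 1, this proves (a).

Any family of equilibria that converges to a point of $\tau$ converges to $p$, by Step 1. It therefore lies in $B$ for small $\eps$, where it must equal $x^\eps_\tau$. This proves (b).

\medskip
\emph{Step 3: there are no other equilibria.} For small $\eps$ the finitely many points $x_\tau^\eps$ are distinct, because their limits lie in different cells. If (c) failed, there would be $\eps_n\to0$ and equilibria $x^n\in Q$ of $\cS(Z,\eps_n)$ different from every $x_\tau^{\eps_n}$. A subsequence converges to a point of some cell $\tau$. By Step 1 and (a), $\tau$ is an equilibrium cell and the limit is $p^\tau$. By (b), $x^n=x_\tau^{\eps_n}$ for large $n$ in the subsequence, a contradiction. \qed

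\begin{example}
In Example~\ref{ex:toggle}, take $\tau=\{\theta_{21}\}\times\{\theta_{12}\}$. The edges $(1,2)$ and $(2,1)$ are steep and the self edges are flat. We have $y_1=\gamma_2\theta_{12}/L_{22}$ and $y_2=\gamma_1\theta_{21}/L_{11}$, so $\tau$ is an equilibrium cell exactly when $L_{21}<y_1<U_{21}$ and $L_{12}<y_2<U_{12}$. In that case the contraction is
\[
T(x;\eps)=\left(\sigma_{21}^{-1}\Bigl(\frac{\gamma_2x_2}{\sigma_{22}(x_2;\eps)};\eps\Bigr),\ \
\sigma_{12}^{-1}\Bigl(\frac{\gamma_1x_1}{\sigma_{11}(x_1;\eps)};\eps\Bigr)\right).
\]
\end{example}

\section{Discussion}\label{sec:discussion}

The proof rests on the fact that near a cell every sigmoid is either nearly constant or has a nearly constant inverse. The loop characteristic condition lets us isolate each sigmoid of the second kind in its own equation, and the condition $\Phi(\tau)=0$ places the required value in the domain of the inverse.

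Definition~\ref{def:sigmoid} enters only through Lemma~\ref{lem:sigmoid}, on the positive half-line, and through the bounds in (S2). The rates in (S3) and (S4) play no other role, and no upper bound on the slopes is needed. The same proof therefore applies to Hill functions with arbitrary large exponents, and to the piecewise linear ramps with one threshold that occur in \cite{GGK}.

The map $T$ is a contraction whether or not the equilibrium is stable, so it says nothing about the flow. The stability statements in \cite[Sections 4 and 5]{DGKMO} are separate results, and we have not treated them. Our construction does show that each singular coordinate of $x^\eps_\tau$ lies in the corresponding set $\cU_2$, which is the information about the location of the equilibrium that is used there for cyclic feedback systems.

\end{document}
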